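\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}

\title{Storage Capacity of the Quantum Perceptron beyond Replica Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the storage capacity of the quantum perceptron built from repeat-until-success circuits.
Its capacity has been estimated as $9.338$ under the assumption of replica symmetry.
We prove that it lies between $3.52$ and $3.86$.
The perceptron therefore does exceed the classical capacity $2$, but the replica-symmetric estimate is too large by a factor of more than two.
We also treat a periodic activation of frequency $\lambda$, for which replica symmetry predicts a capacity of order $\lambda^2$.
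We find an explicit function $\alpha_*(\lambda)\sim\log_2\lambda$ and prove that the capacity falls short of it by $\exp[-(\pi/4+o(1))(\log_2\lambda)^2]$.
This determines the capacity to all orders in $1/\lambda$, together with the exponent of the first correction.
\end{abstract}

\section{Introduction}
The storage capacity of a learning machine is the number of randomly labeled examples per weight that it can fit.
For the classical perceptron, Cover \cite{cover} obtained the value $2$ by counting the cells of a hyperplane arrangement.
Gardner \cite{gardner} recovered it from the volume of the solution space, using the replica method with a replica-symmetric (RS) ansatz.
When the activation is non-monotonic, the solution space is disconnected, and replica symmetry breaking can lower the predicted capacity considerably \cite{boffetta}.

Quantum circuits lead naturally to such activations, because their outputs are periodic in the rotation angles.
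Cao et al.\ \cite{cao} proposed a perceptron based on repeat-until-success (RUS) circuits.
Urushibata and Ohzeki \cite{uo} estimated its capacity as $9.338$ under the RS ansatz, and left the validity of that ansatz open.
Benatti et al.\ \cite{benatti1} introduced a tunable frequency $\lambda$ and derived an RS capacity that grows as $\lambda^2$.
In the teacher--student problem, they later found an RS learning transition near $\log_2\lambda+\log_2\log_2\lambda$ \cite{benatti2}.
A square-wave perceptron with binary weights was studied in \cite{square}.

On the rigorous side, a variational formula for the finite-temperature free energy of spherical perceptrons with general activations was recently established \cite{openai}; see also \cite{cm}.
It is an infimum over all overlap distributions.
One trial distribution yields an upper bound, whereas a lower bound requires control of all of them.
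To our knowledge, the capacity of the periodic perceptron has not been extracted from it, and even $\alpha_c>2$ had not been proved for the RUS perceptron.

In this study, we bound the capacity from both sides without replicas.
The upper bounds use the exponential form of Gordon's inequality \cite{gordon}, which Stojnic \cite{stojnic} and Montanari, Zhong, and Zhou \cite{mzz} applied to the negative perceptron.
The main contribution is the lower bound.
We represent each cell by its point of smallest norm, compute the law of the data given that point, and count the other cells at each overlap with it.
Conditioning on a critical point in this way follows the work of Subag \cite{subag} and of Huang and Sellke \cite{hs} on spherical spin glasses.
Combining such an estimate with concentration of measure goes back to Frieze \cite{frieze}.

Section 2 describes the model.
Section 3 states the results, derives the two bounds, and evaluates them for the RUS perceptron and at high frequency.
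Section 4 discusses the remaining problems.
The longer derivations are in the appendix.

\section{Problem settings}
\subsection{Quantum perceptrons}
Let $h=\bm w^\top\bm x$.
After $k\ge1$ iterations, the RUS perceptron has expected output $-\cos(2\arctan(\tan^{2^k}h))$ \cite{cao,uo}.
This is positive exactly when $\tan^2h>1$, that is, when $\cos 2h<0$.
We consider the more general classifier
\begin{equation}
\hat y=\operatorname{sgn}\sin(\lambda h+\vartheta),\qquad d=\pi/\lambda .
\end{equation}
The RUS perceptron is the case $\lambda=2$, $\vartheta=-\pi/2$.
The activation of \cite{benatti1} has $\vartheta=0$.
The set $A_y=\{h:\hat y=y\}$ consists of open intervals of length $d$, repeated with period $2d$.

\subsection{Storage Capacity}
As in \cite{uo}, we take $\bm w^\top\bm w=N$ and $P=\lfloor\alpha N\rfloor$ independent inputs $\bm x_\mu\sim N(0,I/N)$, with independent uniform labels $y_\mu=\pm1$.
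After rescaling, the data are storable if there is a unit vector $w$ with $(Gw)_\mu\in A_{y_\mu}$ for all $\mu$, where $G$ is a $P\times N$ standard Gaussian matrix.
This is equivalent to a positive Gardner volume.
We define
\begin{equation}
\alpha_c^-=\sup\{\alpha:\PP(\text{storable})\to1\},\qquad
\alpha_c^+=\inf\{\alpha:\PP(\text{storable})\to0\},
\end{equation}
with limits as $N\to\infty$.
Throughout, we condition on the labels and assume that each value occurs $P/2+o(N)$ times, as holds with high probability.

\subsection{Cells and Their Complexity}
Fix a margin $0\le\kappa<d/4$.
Let $\mathcal I_y$ be the family of closed intervals obtained by removing a length $\kappa$ from both ends of each interval of $A_y$.
A \emph{box} is a product $C=\prod_\mu I_\mu$ with $I_\mu\in\mathcal I_{y_\mu}$.
Its \emph{cell} is the convex set $\{w:Gw\in C\}$.

Let $\xi$ denote a standard Gaussian variable or vector, and $\varphi$ its density.
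For $b,\beta>0$, put
\begin{gather}
f_{y,b}(x)=\sum_{I\in\mathcal I_y}e^{-b\dist(x,I)^2/2},\qquad
K_y(b;c,\rho)=\E f_{y,b}(c+\rho\xi),\qquad L_y=K_y(\beta;0,1),\\
\Sigma(\alpha,\beta)=\frac12\log(1+\beta)+\frac\alpha2\log(L_+L_-).
\end{gather}
We call $\Sigma$ the complexity.
It will bound the exponential growth rate of the number of cells that meet the sphere.

We write $\langle\cdot\rangle$ for the following average.
Choose $y$ uniformly, and then choose $(I,x)\in\mathcal I_y\times\R$ with weight $\varphi(x)e^{-\beta\dist(x,I)^2/2}/L_y$.
Let $z$ be the point of $I$ nearest to $x$, and let $u=z-x$.
The condition $\partial_\beta\Sigma=0$ reads
\begin{equation}\label{eq:stat}
\alpha\langle u^2\rangle=\frac1{1+\beta}.
\end{equation}
Integrating the derivative of $u\varphi(x)e^{-\beta u^2/2}$ gives $\langle xu\rangle=\beta\langle u^2\rangle-\langle1_{u\ne0}\rangle$.
Hence, under (\ref{eq:stat}),
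\begin{equation}\label{eq:zeta}
\alpha\langle zu\rangle=1-\zeta,\qquad \zeta:=\alpha\langle 1_{u\neq0}\rangle .
\end{equation}

Finally, let $g\ge0$ have period $2d$ and mean $\bar g>0$.
Its Fourier coefficients are at most $\bar g$ in modulus, so
\begin{equation}\label{eq:smooth}
\left|\frac{\E g(c+\rho\xi)}{\bar g}-1\right|\le2\sum_{k\ge1}e^{-k^2\lambda^2\rho^2/2}.
\end{equation}
For $\lambda\rho\ge2$, the right side is at most $3e^{-\lambda^2\rho^2/2}$.

\section{Results}
\begin{theorem}\label{th:rus}
For the RUS perceptron, $3.52\le\alpha_c^-\le\alpha_c^+\le3.86$.
\end{theorem}

For general frequency, define
\begin{equation}\label{eq:astar}
\alpha_*(\lambda)=\min_{\beta>2\lambda^2/\pi}\ \frac{\log(1+\beta)}{-2\log\left(\frac12+\frac{\lambda}{\sqrt{2\pi\beta}}\right)} .
\end{equation}

\begin{theorem}\label{th:high}
Fix $\vartheta$ and let $\lambda\to\infty$. For both choices of sign,
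\begin{equation}
\alpha_c^\pm=\alpha_*(\lambda)-\exp\left[-\left(\frac\pi4+o(1)\right)(\log_2\lambda)^2\right].
\end{equation}
Moreover, $\alpha_*(\lambda)=\log_2\lambda+\log_2\log_2\lambda+\log_2(e\sqrt{2/\pi})+o(1)$.
\end{theorem}

\subsection{Upper bound}
\begin{lemma}\label{lem:gordon}
Let $C\subset\R^P$ be closed and nonempty, let $G$ be a $P\times n$ standard Gaussian matrix, and put $T=\dist(\xi,C)$.
For all $\beta,c>0$,
\begin{equation}\label{eq:g1}
\PP(Gw\in C\text{ for some unit }w)\le(1+\beta)^{n/2}e^{c^2/(2\beta)}\,\E e^{-cT}.
\end{equation}
If $C$ is convex, then also
\begin{equation}\label{eq:g2}
\PP(Gw\in C\text{ for some unit }w)\le e^{\beta/2}(1+\beta)^{n/2}\,\E e^{-\beta T^2/2}.
\end{equation}
\end{lemma}

The proof is in Appendix \ref{app:gordon}.
Summing (\ref{eq:g2}) over all boxes with $\kappa=0$ gives
\begin{equation}\label{eq:upper}
\PP(\text{storable})\le e^{N\Sigma(\alpha,\beta)+o(N)}.
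\end{equation}

\subsection{Lower bound}
We first describe the data as seen from the point $w_C$ of smallest norm in the cell of a box $C$.
Here $G$ has $n$ columns.
For $x\in\R^P$, let $z$ be the point of $C$ nearest to $x$, and put $u=z-x$.
Let $S$ be the support of $u$, and put $k=|S|$ and $j=n+1-k$.

Let $H$ be a $P\times(n-1)$ matrix whose columns are independent standard Gaussian vectors in $u^\perp$.
Let $\Delta$ be the determinant of $H_SH_S^\top$ restricted to $u^\perp\cap\R^S$, where $H_S$ consists of the rows in $S$.
Write $\E^*$ for expectation over $H$ with the weight $\Delta/\E\Delta$.

\begin{lemma}\label{lem:kr}
Let $\Psi\ge0$ be a function of $G$ that is invariant under rotations of the weight space.
For every $\beta>0$ and every interval $J\subset(0,\infty)$,
\begin{multline}\label{eq:kr}
\E\left[\Psi(G)1_{|w_C|\in J}\right]\ge2(1+\beta)^{(n+1)/2}\int_J\frac{dr}r\int_{1\le k<n,\ z\cdot u>0}dx\,\varphi_r(x)\,e^{-\beta|u|^2/(2r^2)}\\
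\times j\,\mathrm{Poi}_j\!\left(\frac{z\cdot u}{r^2}\right)\E^*\Psi\big([z/r,\ H]\big).
\end{multline}
Here $\varphi_r$ is the density of $N(0,r^2I_P)$ and $\mathrm{Poi}_j(v)=e^{-v}v^j/j!$.
Moreover, $\E\Delta^2\le n^2(\E\Delta)^2$.
\end{lemma}

The proof is in Appendix \ref{app:kr}.
For $q\in[-1,1]$, $a\in\R$ and $b>0$, put $\rho=\sqrt{1-q^2}$ and $X=1+b\rho^2$, and define
\begin{equation}\label{eq:F}
F(q,a,b)=\frac12\log X+\frac{ba^2}{2(1+\beta)X}+\alpha\big\langle\log K_y(b;qz-au,\rho)\big\rangle .
\end{equation}
This function will bound the growth rate of the number of cells at overlap $q$ with $w_C$.
Note that $F(0,0,\beta)=\Sigma$.

\begin{proposition}\label{prop}
Let $\alpha\ge1$, $0<\kappa<\min(1,d/4)$, $0<\delta<1$, and $\eta=10^{-5}\kappa^2\delta^2/\alpha$.
Suppose that $\beta$ satisfies (\ref{eq:stat}) and that $\zeta<1$.
Suppose also that for every $q\in[-1,1]$ there are $a$ and $b$ with
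\begin{equation}\label{eq:crit}
F(q,a,b)\le\Sigma(\alpha,\beta)+\eta .
\end{equation}
Then $\alpha_c^-\ge\alpha/(1+\delta)$.
\end{proposition}

\begin{proof}
We work with $n$ weights and $P=\alpha n+O(1)$ patterns.
A further $\delta n$ weights are reserved for the last step.

\emph{Step 1: cells at a given overlap.}
Fix $z$, $u\ne0$, $q$, $a$, $b$, and small $\varsigma,\theta>0$.
Let $Z_q$ be the number of boxes $C'$ such that $\dist(qz+\rho Hv,C')\le\varsigma\sqrt n$ for some unit $v\in\R^{n-1}$.
For one box, let $\tilde C$ be its closed $\varsigma\sqrt n$-neighborhood.
The set $C''=(\tilde C-qz)\cap u^\perp$ is convex.
Applying (\ref{eq:g2}) in the space $u^\perp$, with $\beta$ replaced by $b\rho^2$, shows that $C'$ is counted with probability at most
\[
e^{b\rho^2/2}X^{(n-1)/2}\,\E e^{-b\dist(\rho\xi_\perp,C'')^2/2}.
\]
This bound is trivially true when $\rho=0$.
Write $\xi=\xi_\perp+g\,u/|u|$. By Pythagoras' theorem,
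\[
\dist(qz-au+\rho\xi,\tilde C)^2\le\dist(\rho\xi_\perp,C'')^2+(\rho g-a|u|)^2 .
\]
We also have
\[
\E e^{-b(\rho g-a|u|)^2/2}=X^{-1/2}e^{-ba^2|u|^2/(2X)},\qquad
\dist(\cdot,\tilde C)^2\ge(1-\theta)\dist(\cdot,C')^2-\frac{\varsigma^2n}{\theta}.
\]
The sum over $C'$ now factorizes, and we obtain
\begin{equation}\label{eq:slice}
\E_HZ_q\le e^{b/2}X^{n/2}\exp\left(\frac{ba^2|u|^2}{2X}+\frac{b\varsigma^2n}{2\theta}\right)\prod_\mu K_{y_\mu}\big((1-\theta)b;\,qz_\mu-au_\mu,\rho\big).
\end{equation}

\emph{Step 2: all overlaps.}
Let $Z(G)$ be the number of boxes with $1\le|w_C|\le1+1/n$.
Draw the pairs $(I_\mu,x_\mu)$ independently from the law of Section 2.3 with label $y_\mu$.
Put $G=[z/r,H]$, where $1\le r\le1+1/n$.
There is a constant $B$ such that, for typical $x$, we have $\|G\|\le B\sqrt n$ except with probability $e^{-n}$ over $H$.

Fix $0<\epsilon<\eta/4$.
For each $q$, choose $a,b$ as in (\ref{eq:crit}).
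The function $\log K_y$ is continuous in $b$, uniformly in $c$.
By (\ref{eq:stat}) and the law of large numbers, we can therefore choose $\theta$ and then $\varsigma$ so that (\ref{eq:slice}) is at most $e^{n(\Sigma+\eta+\epsilon)}$ for typical $x$.

If $\|G\|\le B\sqrt n$, then $Z_q$ counts every box of $Z$ whose minimum-norm point has first coordinate in a fixed neighborhood of $q$.
Finitely many of these neighborhoods cover $[-1,1]$.
By Markov's inequality, the event
\[
\|G\|\le B\sqrt n,\qquad Z\le e^{n(\Sigma+\eta+2\epsilon)}
\]
fails with exponentially small probability over $H$.
By the Cauchy--Schwarz inequality and the last assertion of Lemma \ref{lem:kr}, the same holds under $\E^*$.
Here ``typical'' means that finitely many empirical averages are within $o(1)$ of their means, which has probability tending to one.

\emph{Step 3: an approximate solution.}
Let $D(G)$ be the minimum of $\dist(Gw,C)$ over unit vectors $w$ and boxes $C$.
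If $Z\ge1$ and $\|G\|\le B\sqrt n$, then $D\le1$ for large $n$.
Therefore
\[
\PP(D\le1)\ge\sum_C\E\left[1_{1\le|w_C|\le1+1/n}\,\frac{1_{\|G\|\le B\sqrt n}}{Z}\right].
\]
We apply Lemma \ref{lem:kr} to each term and keep only typical $x$.
For these $x$, replacing $r$ by $1$ in the Gaussian weights changes them by a bounded factor.
By (\ref{eq:zeta}), both $j/n$ and $z\cdot u/n$ tend to $1-\zeta>0$, so the Poisson factor is $e^{-o(n)}$.
The total weight is $(1+\beta)^{(n+1)/2}\prod_\mu L_{y_\mu}=e^{n\Sigma+o(n)}$.
Step 2 then gives
\[
\PP(D\le1)\ge e^{-n(\eta+2\epsilon)-o(n)} .
\]
Since $D$ is a $1$-Lipschitz function of $G$, Gaussian concentration bounds its median by $1+\sqrt{2n(\eta+2\epsilon)+o(n)}$.
Hence $D\le2\sqrt{\eta n}$ with high probability.

\emph{Step 4: an exact solution.}
Appendix \ref{app:repair} uses the reserved weights to turn this into an exact solution of norm one.
\end{proof}

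\subsection{The RUS perceptron}
We now prove Theorem \ref{th:rus}.
For $\lambda=2$, $\vartheta=-\pi/2$ and $\kappa=0$, direct integration gives $f_{\pm,b}(x)=\sum_{k\ge0}(\mp1)^kc_k(b)\cos2kx$, where
\begin{equation}\label{eq:ck}
c_0=\frac12+\sqrt{\frac2{\pi b}},\qquad
c_1=\frac2\pi\sum_{i\ge0}\frac{(-4/b)^i}{(2i-1)!!},\qquad
c_2=-2\sqrt{\frac2{\pi b}}\,e^{-8/b}.
\end{equation}
All decimals below come from these formulas; no simulation or numerical integration is involved.
We need three values of $b$:
\begin{center}
\begin{tabular}{c|ccc}
$b$&$c_0$&$c_1$&$c_2$\\\hline
8&0.782095&0.366415&$-0.207554$\\
20&0.678412&0.517454&$-0.239187$\\
25&0.659577&0.540023&$-0.231753$
\end{tabular}
\end{center}
Up to terms of order $e^{-18}$, we have $L_\pm=c_0\mp c_1e^{-2}+c_2e^{-8}$.

For $\beta=25$, we find $L_+L_-=0.42960$.
Thus $\Sigma<0$ when $\alpha>3.857$, and (\ref{eq:upper}) gives the upper bound.

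For the lower bound, we take $\beta=20$ and define $\alpha$ by (\ref{eq:stat}).
We have
\[
L_+=0.608302,\quad L_-=0.748362,\quad -2\partial_\beta L_+=0.0104265,\quad -2\partial_\beta L_-=0.0074131 .
\]
Since $\langle u^2\rangle=-\partial_\beta\log(L_+L_-)$, and $\PP(\xi\in A_\pm)=\frac12\mp\frac2\pi e^{-2}$ to the same accuracy, we obtain
\begin{equation}
\alpha=3.5213,\qquad \Sigma=0.1367,\qquad \zeta=\frac\alpha2\sum_y\left(1-\frac{\PP(\xi\in A_y)}{L_y}\right)=0.944 .
\end{equation}

We choose $a=q$, so that $qz-au=qx$.
Let $M_y=\E f_{y,20}(x)f_{y,b}(x')$, where $x,x'$ are standard Gaussians with correlation $q$.
Jensen's inequality for each label gives
\begin{equation}\label{eq:Fbar}
F(q,q,b)\le\bar F:=\frac12\log X+\frac{bq^2}{42X}+\frac\alpha2\log\frac{M_+M_-}{L_+L_-}.
\end{equation}
The right side is even in $q$, and we regard it as a function of $s=q^2$.
Its second term is convex in $s$.
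Appendix \ref{app:fourier} gives explicit upper bounds on $M_\pm$ that are convex in $s$ for $q\ge1/2$.
Their values, rounded upward, are in Table \ref{tab}.

\begin{table}[ht]
\centering
\begin{tabular}{cc|cccc|c}
$b$&$q$&$X$&$M_+\le$&$M_-\le$&$\bar F\le$&bound up to the next $q$\\\hline
20&0.50&16&0.3840&0.5734&0.115&0.120\\
20&0.65&12.55&0.3995&0.5875&0.115&0.128\\
20&0.75&9.75&0.4174&0.6029&0.123&\\\hline
8&0.75&4.5&0.4794&0.6526&0.116&0.124\\
8&0.85&3.22&0.5007&0.6695&0.089&0.113\\
8&0.95&1.78&0.5422&0.7013&0.069&0.104\\
8&1&1&0.5830&0.7334&0.081&
\end{tabular}
\caption{Upper bounds on (\ref{eq:Fbar}). The last column bounds $\bar F$ on the whole interval between consecutive rows. All bounds on $\bar F$ are below $\Sigma=0.1367$.}
\label{tab}
\end{table}

To pass from the rows to the intervals between them, we use Hoeffding's lemma in the form
\[
\log\big((1-t)U+tV\big)\le(1-t)\log U+t\log V+\tfrac18\log^2(V/U),\qquad 0\le t\le1 .
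\]
Between two consecutive rows, $\bar F$ therefore exceeds the larger of the two tabulated bounds by at most
\[
\frac1{16}\left[\log^2\frac{X'}{X}+\alpha\log^2\frac{M_+'}{M_+}+\alpha\log^2\frac{M_-'}{M_-}\right],
\]
where unprimed and primed symbols denote the entries of the two rows.
This gives the last column.
Hence $\bar F\le0.128<\Sigma$ for $1/2\le|q|\le1$.

For $|q|\le1/2$, we take $b=20$.
By Mehler's formula, $M_y$ is then a power series in $s$ with nonnegative coefficients and constant term $L_y^2$.
Using $\log v\le v-1$, we have
\begin{equation}\label{eq:first}
\bar F-\Sigma\le-\frac{10}{21}s+\frac{20s}{42X}+\frac\alpha2\sum_y\left(\frac{M_y}{L_y^2}-1\right).
\end{equation}
The right side is convex in $s$ and vanishes at $s=0$.
At $s=1/4$, it is at most $-0.1190+0.0075+0.1085<0$.
Hence $\bar F\le\Sigma$ on this range as well.

It remains to introduce a margin.
For small $\kappa>0$, keep $\beta=20$ and define $\alpha$ by (\ref{eq:stat}) again.
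The quantities $\alpha$, $\zeta$, $\Sigma$, $L_y$ and $M_y$ are continuous in $\kappa$, uniformly in $q$.
The functions $f_{y,b}$ remain even, so (\ref{eq:first}) and its convexity still hold.
The strict inequalities at $s=1/4$, on $1/2\le|q|\le1$, and in $\zeta<1$ all persist.
Proposition \ref{prop} thus applies for every small $\kappa$ and $\delta$.
Letting both tend to zero gives $\alpha_c^-\ge3.52$. \qed

\subsection{The high-frequency limit}
We now prove Theorem \ref{th:high}.
Put $\nu=\sqrt{2\pi/\beta}/d$ and
\[
\Phi(\alpha,\beta)=\frac12\log(1+\beta)+\alpha\log\frac{1+\nu}2 .
\]
By (\ref{eq:astar}), $\min_\beta\Phi$ is positive for $\alpha<\alpha_*$, zero at $\alpha_*$, and negative for $\alpha>\alpha_*$.
In terms of $t=\alpha\nu$,
\[
\Phi=\log\big(\lambda\alpha\sqrt{2/\pi}\big)-\alpha\log2+\big[\alpha\log(1+t/\alpha)-\log t\big]+\tfrac12\log(1+1/\beta).
\]
Let $\alpha$ be of order $\log\lambda$.
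The bracket is unimodal in $t$ and converges locally uniformly to $t-\log t$.
The last term is nonnegative and tends to zero for bounded $t$.
Hence $\min_\beta\Phi=\log(\lambda\alpha\sqrt{2/\pi})-\alpha\log2+1+o(1)$, which gives the stated expansion of $\alpha_*$.
Moreover, any $\beta$ that attains the minimum up to $o(1)$ has $t\to1$, that is,
\begin{equation}\label{eq:beta}
\beta d^2=(2\pi+o(1))\,\alpha^2 .
\end{equation}

\emph{Upper bound.}
Apply (\ref{eq:g1}) to the union of all boxes with $\kappa=0$.
By (\ref{eq:smooth}),
\[
\E e^{-T^2/(2\tau)}\le\big[(1+3e^{-\lambda^2/2})\,\ell(\tau)\big]^P,\qquad
\ell(\tau)=\frac12+\frac1d\int_0^{d/2}e^{-v^2/(2\tau)}dv .
\]
The derivative $\ell'(\tau)=(2d\sqrt\tau)^{-1}\int_0^{d/(2\sqrt\tau)}v^2e^{-v^2/2}dv$ is positive and decreasing.
Thus $P\log\ell$ lies below its tangent at $\tau=1/\beta$, whose slope we call $\sigma$.
Take $c^2=2\sigma+1$ and use
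\[
e^{-cT}=\int_0^\infty\frac c{\sqrt{2\pi\tau}}\,e^{-c^2\tau/2-T^2/(2\tau)}d\tau .
\]
Then (\ref{eq:g1}) becomes
\[
\PP(\text{storable})\le c\,e^{1/(2\beta)}(1+\beta)^{N/2}\big[(1+3e^{-\lambda^2/2})\,\ell(1/\beta)\big]^P,
\]
with $c=O(\sqrt N)$.
Let $\beta$ be the minimizer in (\ref{eq:astar}). By (\ref{eq:beta}),
\[
\Gamma:=\frac{1+\nu}2-\ell(1/\beta)=\frac1d\int_{d/2}^\infty e^{-\beta v^2/2}dv=e^{-(\pi/4+o(1))\alpha_*^2}.
\]
For $\alpha\le\alpha_*$, the exponential growth rate of our bound is at most $(\alpha_*-\alpha)\log2-\alpha\Gamma+3\alpha e^{-\lambda^2/2}$.
This is negative at $\alpha=\alpha_*-\Gamma$.
Hence $\alpha_c^+\le\alpha_*-\Gamma$.

\emph{Lower bound.}
Fix a small $\epsilon>0$ and put
\[
\kappa=\delta=e^{-\lambda},\qquad \alpha=\alpha_*-\exp\left(-\frac{\pi\alpha_*^2}{4(1+\epsilon)^6}\right).
\]
By (\ref{eq:smooth}), $\Sigma=\Phi+O(e^{-\lambda/2})$ uniformly in $\beta$.
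Let $\beta$ minimize $\Sigma$.
Then (\ref{eq:stat}) and (\ref{eq:beta}) hold.
Since $\Phi(\alpha_*,\beta)\ge0$ and $\nu\to0$, we also have
\begin{equation}\label{eq:Sig}
\Sigma\ge\tfrac12(\alpha_*-\alpha)-O(e^{-\lambda/2})>0 .
\end{equation}
Applying (\ref{eq:smooth}) to the periodic weights that define $\langle1_{u\ne0}\rangle$ and $\langle u^2\rangle$ gives $\zeta=\frac\beta{1+\beta}(1+O(e^{-\lambda^2/2}))<1$.

We verify (\ref{eq:crit}) in four ranges.
Below, $c_*>0$ is a sufficiently small constant that depends on $\epsilon$ and $\vartheta$.
The constants $c,C>0$ do not depend on $\lambda$.

(i) \emph{$\rho\le c_*d$ and $q>0$.}
Appendix \ref{app:near} gives $a,b$ with
\begin{equation}\label{eq:near}
F(q,a,b)\le C\alpha\exp\left(-\frac{\beta d^2}{8(1+\epsilon)^5}\right).
\end{equation}
By (\ref{eq:beta}) and (\ref{eq:Sig}), this is less than $\Sigma$.

(ii) \emph{$\rho\le c_*d$ and $q<0$.}
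If $A_y=-A_y$, then $F(q,a,b)=F(-q,-a,b)$, and (i) applies.
Otherwise, $-A_y$ is a translate of $A_y$ by a fixed nonzero fraction of the period.
With probability at least some $c=c(\vartheta)>0$, the point $z$ is then bounded and $-z$ is at distance at least $cd$ from $A_y$.
On this event, $K_y(\beta;qz,\rho)\le1/2$ if $c_*$ is small.
Everywhere, $K_y\le\sup f_{y,\beta}\le1+o(1)$.
Since $\beta\rho^2=O(\alpha^2)$, we get $F(q,0,\beta)\le C\log\alpha-c\alpha/2<0$.

(iii) \emph{$c_*d\le\rho\le3/\lambda$.}
A Gaussian variable with any center and standard deviation at least $c_*d$ lies in $A_y$ with probability at most $1-c$.
By (\ref{eq:smooth}), the tails of $f_{y,\beta}$ outside the intervals add only $O(\nu)=o(1)$ to $K_y$.
Again, $F(q,0,\beta)\le C\log\alpha-c\alpha/2<0$.

(iv) \emph{$\rho\ge3/\lambda$.}
By (\ref{eq:smooth}),
\[
F(q,0,\beta)-\Sigma\le\frac12\log\frac{1+\beta\rho^2}{1+\beta}+3\alpha e^{-\lambda^2\rho^2/2}+4\alpha e^{-\lambda^2/2}.
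\]
For $\rho\le\lambda^{-1/2}$, the first term is at most $-\frac12\log(\lambda/2)$ and the other two total at most $0.05\log\lambda$.
For $\lambda^{-1/2}\le\rho\le1/2$, the first term is below $-1/2$ and the other two tend to zero.
For $\rho\ge1/2$, the right side is at most $7\alpha e^{-\lambda^2/8}$, which is less than $\eta=10^{-5}e^{-4\lambda}/\alpha$.

Proposition \ref{prop} now gives $\alpha_c^-\ge\alpha/(1+e^{-\lambda})$.
Since $\epsilon$ is arbitrary and $\alpha_*\sim\log_2\lambda$, the two bounds prove the theorem. \qed

\section{Conclusion and Future work}
We have shown that the RUS perceptron stores between $3.52$ and $3.86$ random patterns per weight.
This proves the advantage over the classical perceptron proposed in \cite{uo}, and it rules out the RS value.
At high frequency, the capacity is logarithmic in $\lambda$, rather than quadratic.
It agrees with the cell-counting value (\ref{eq:astar}) beyond every power of $1/\lambda$, yet lies strictly below it.
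In the proof, the difference comes from a field crossing a forbidden interval, so that nearby cells realize the same labels.

Three problems remain.
The first is to close the gap in Theorem \ref{th:rus}; we have not proved that $\alpha_c^-=\alpha_c^+$ at a fixed frequency.
Criterion (\ref{eq:crit}) involves only low-dimensional integrals.
We weakened it by Jensen's inequality and by the choice $a=q$, so a finer evaluation may narrow the gap.
The second is to extend the results from Gaussian inputs to binary inputs, to which our comparison inequalities do not apply.
The third concerns training.
Our proof shows that solutions exist, but it does not provide an efficient way to find them.

\begin{thebibliography}{99}
\bibitem{cover} T. M. Cover, IEEE Trans. Electron. Comput. \textbf{EC-14}, 326 (1965).
\bibitem{gardner} E. Gardner, J. Phys. A \textbf{21}, 257 (1988).
\bibitem{boffetta} G. Boffetta, R. Monasson, and R. Zecchina, J. Phys. A \textbf{26}, L507 (1993).
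\bibitem{cao} Y. Cao, G. G. Guerreschi, and A. Aspuru-Guzik, arXiv:1711.11240.
\bibitem{uo} M. Urushibata and M. Ohzeki, arXiv:2404.14785.
\bibitem{benatti1} F. Benatti, M. Gharahi, G. Gramegna, S. Mancini, and V. Parisi, arXiv:2511.01028.
\bibitem{benatti2} F. Benatti, M. Gharahi, G. Gramegna, S. Mancini, and V. Parisi, arXiv:2611.10887.
\bibitem{square} M. Benedetti et al., \emph{Overlap gap and computational thresholds in the square wave perceptron}, arXiv:2506.05197.
\bibitem{openai} OpenAI, \emph{The free energy of the spherical random perceptron}, preprint (2026), github.com/openai/math.
\bibitem{cm} H.-B. Chen and J.-C. Mourrat, arXiv:2611.20870.
\bibitem{gordon} Y. Gordon, Israel J. Math. \textbf{50}, 265 (1985); Lecture Notes in Math. \textbf{1317}, 84 (1988).
\bibitem{stojnic} M. Stojnic, arXiv:1306.3980.
\bibitem{mzz} A. Montanari, Y. Zhong, and K. Zhou, arXiv:2110.15824.
\bibitem{subag} E. Subag, arXiv:1504.02251; arXiv:1604.00679.
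\bibitem{hs} B. Huang and M. Sellke, arXiv:2311.15495.
\bibitem{frieze} A. M. Frieze, Discrete Math. \textbf{81}, 171 (1990).
\bibitem{bl} H. J. Brascamp and E. H. Lieb, J. Funct. Anal. \textbf{22}, 366 (1976).
\bibitem{aw} J.-M. Aza\"is and M. Wschebor, \emph{Level Sets and Extrema of Random Processes and Fields} (Wiley, 2009).
\bibitem{lv} Yu. Lyubarskii and R. Vershynin, IEEE Trans. Inf. Theory \textbf{56}, 3491 (2010).
\end{thebibliography}

\appendix
\section{Appendix}
\subsection{Derivation of Lemma \ref{lem:gordon}}\label{app:gordon}
Let $g\in\R$, $\xi\in\R^P$ and $\chi\in\R^n$ be standard Gaussians, independent of each other and of $G$.
For compact $C$, Gordon's comparison theorem \cite{gordon} states that
\[
\min_{|w|=1,\,z\in C}\ \max_{|\gamma|=1}\,[\gamma\cdot(Gw-z)+g]
\quad\text{stochastically dominates}\quad
\min_{|w|=1,\,z\in C}\ \max_{|\gamma|=1}\,[\gamma\cdot(\xi-z)+\chi\cdot w].
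\]
Closed sets follow by exhaustion.
The left side is $D+g$ with $D=\min_w\dist(Gw,C)$, and the right side is $T-|\chi|$.
Hence
\[
\PP(D=0)\,e^{c^2/2}\le\E e^{-cT}\,\E e^{c|\chi|}.
\]
The inequality $c|\chi|\le\frac{c^2(1+\beta)}{2\beta}+\frac{\beta|\chi|^2}{2(1+\beta)}$ gives $\E e^{c|\chi|}\le e^{c^2/2+c^2/(2\beta)}(1+\beta)^{n/2}$.
This proves (\ref{eq:g1}).

Now let $C\ne\R^P$ be convex; the case $C=\R^P$ is trivial.
Let $Q$ be the Gaussian measure reweighted by $e^{-cT}$.
Since $\E_QT$ is positive, continuous and decreasing in $c$, we can choose $c=\beta\,\E_QT$.
The function $T$ is convex and $1$-Lipschitz, so the Brascamp--Lieb inequality \cite{bl} gives $\mathrm{Var}_QT\le1$.
By Jensen's inequality,
\[
\E e^{-\beta T^2/2}=e^{c^2/(2\beta)}\,\E e^{-cT}\ \E_Qe^{-\beta(T-\E_QT)^2/2}\ge e^{-\beta/2}e^{c^2/(2\beta)}\,\E e^{-cT}.
\]
Together with (\ref{eq:g1}), this proves (\ref{eq:g2}).

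\subsection{Derivation of Lemma \ref{lem:kr}}\label{app:kr}
Fix a set $S$ of $k$ constraints, $1\le k<n$, and a nonzero vector $t\in\R^S$ of endpoints of their intervals.
Put $W=G_SG_S^\top$, $\gamma=W^{-1}t$ and $w=G_S^\top\gamma$.
Suppose that each $\gamma_\mu$ points into its interval, and that $(Gw)_\mu$ is interior to $I_\mu$ for $\mu\notin S$.
Then $w=w_C$ by the Karush--Kuhn--Tucker conditions.
These events are disjoint for different $(S,t)$.

By the Kac--Rice formula \cite{aw}, the density of $\gamma$ is the density of $W\gamma$ at $t$, multiplied by $\E[\det W\mid W\gamma=t]$.
The law of $G_S$ given $\gamma$ is its law given $W\gamma=t$, reweighted by $\det W$.

Put $\omega=\gamma/|\gamma|$, $v=t\cdot\omega>0$, and $r^2=|w|^2=|\gamma|v$.
For fixed $\gamma$, the vector $\chi=G_S^\top\omega$ is standard Gaussian in $\R^n$.
The component of $W\gamma$ along $\omega$ is $|\gamma||\chi|^2$.
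Given $\chi$, the orthogonal component is centered Gaussian with covariance $|\gamma|^2|\chi|^2I_{k-1}$.

Given $W\gamma=t$, we have $|\chi|=v/r$.
Rotating $w$ onto the first axis gives $G_S=[t/r,H_S]$, where $H_S$ has independent standard Gaussian columns in $\omega^\perp$.
Moreover, $\det W=|\chi|^2\Delta$.
The variable $\Delta$ is a product of independent chi-squared variables with $n-1,\dots,n-k+1$ degrees of freedom.
Therefore
\[
\E\Delta=\frac{(n-1)!}{(n-k)!},\qquad \frac{\E\Delta^2}{(\E\Delta)^2}=\frac{(n+1)n}{(n-k+2)(n-k+1)}\le n^2 .
\]
Multiplying the factors and using $d\gamma=2|\gamma|^k\,d\omega\,dr/r$, we find that $(r,\omega)$ has the law
\begin{equation}\label{eq:law}
\frac{2\,(n-1)!}{(n-k)!\,2^{n/2}\Gamma(n/2)\,(2\pi)^{(k-1)/2}}\left(\frac vr\right)^{j}e^{-|t|^2/(2r^2)}\,\frac{dr}r\,d\omega .
\end{equation}
The rows outside $S$ are independent standard Gaussians, so their fields are $N(0,r^2)$.

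We compare this with (\ref{eq:kr}); by scaling, we may take $r=1$.
The points $x$ that correspond to $(S,t)$ have $x_S=t-s\omega$ with $s>0$ and $\omega$ pointing inward, and $x_\mu\in I_\mu$ otherwise.
For them, $z\cdot u=sv$, and
\[
\int_0^\infty s^{k-1}\varphi(t-s\omega)\,e^{-\beta s^2/2}\,j\,\mathrm{Poi}_j(sv)\,ds
=\frac{v^je^{-|t|^2/2}}{(2\pi)^{k/2}(n-k)!}\,\frac{2^{(n-1)/2}\,\Gamma(\frac{n+1}2)}{(1+\beta)^{(n+1)/2}} .
\]
By the duplication formula $\Gamma(\frac n2)\Gamma(\frac{n+1}2)=2^{1-n}\sqrt\pi\,(n-1)!$, the density in (\ref{eq:law}) is $2(1+\beta)^{(n+1)/2}$ times this expression.
Summing over $(S,t)$ proves the lemma.

\subsection{Derivation of an exact solution from an approximate one}\label{app:repair}
The argument is a form of Kashin's representation; see \cite{lv}.
Let $G_2$ be the reserved $P\times m$ block, with $m=\delta n+O(1)$.
With high probability, $\|G\|$ and $\|G_2\|$ are at most $3\sqrt P$.
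Put
\[
\theta=\frac{\delta}{9\sqrt\alpha},\qquad \tau=\frac{\kappa\sqrt\delta}{12\sqrt\alpha},\qquad
U=\{\gamma\in\R^P:|\gamma|=1,\ |\gamma|_1\le\theta\sqrt n\}.
\]
For $t>0$, the inequality $(|\xi_\mu|-t)_+\le\xi_\mu^2/(4t)$ gives
\[
\E\sup_{\gamma\in U}\gamma\cdot\xi\le t\theta\sqrt n+\frac{\sqrt{3P}}{4t}.
\]
The best $t$ makes this less than $0.44\sqrt m$.
Gordon's theorem also gives $\E\min_U|G_2^\top\gamma|\ge\sqrt{m-1}-\E\sup_U\gamma\cdot\xi$.
By concentration, $\min_U|G_2^\top\gamma|\ge\sqrt m/2$ with high probability.
Every unit vector $\gamma$ then satisfies
\[
\tau|G_2^\top\gamma|+\frac\kappa2|\gamma|_1\ge\frac{\tau\sqrt m}2 .
\]
The left side is the support function of the set $\{-G_2v+e':|v|\le\tau,\ |e'|_\infty\le\kappa/2\}$.
This set therefore contains the ball of radius $\tau\sqrt m/2$.

Step 3 provides a unit vector $w_0$ and a point $z$ of a box with $|Gw_0-z|\le2\sqrt{\eta n}$.
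The vector $e=\sqrt{1-\tau^2}\,Gw_0-z$ satisfies
\[
|e|\le2\sqrt{\eta n}+3\tau^2\sqrt P<\tau\sqrt m/2 .
\]
Hence there is $v_1$ with $|v_1|\le\tau$ and $|e+G_2v_1|_\infty\le\kappa/2$.

To fix the norm, let $v_0$ be a vertex of the polytope $\{v:|G_2v|_\infty\le\kappa/3\}$.
At least $m$ constraints are tight there, so $|v_0|\ge\kappa\sqrt m/(9\sqrt P)>\tau$.
One of $v_1\pm v_0$ has norm greater than $\tau$.
The segment from $v_1$ to that point contains a vector $v$ with $|v|=\tau$.
Then $(\sqrt{1-\tau^2}\,w_0,\,v)$ is a unit vector, and each of its fields is within $5\kappa/6$ of $z_\mu$.
Because the box has margin $\kappa$, this vector stores all the patterns.

\subsection{Derivation of the bounds in Table \ref{tab}}\label{app:fourier}
Write $c_k=c_k(20)$ and $c_k'=c_k(b)$, where $b\in\{8,20\}$.
Then
\[
M_\pm=\sum_{k,l\ge0}(\mp1)^{k+l}c_kc_l'\,T_{kl},\qquad T_{kl}=e^{-2(k^2+l^2)}\cosh(4klq).
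\]

We first bound the coefficients with $k\ge3$.
Expanding $f_{y,b}^2$ into pairs of intervals shows that its mean over a period is at most
\[
c_0(2b)+\frac2\pi\sum_{i=1,3,5,\dots}\left(\sqrt{\frac\pi b}\,e^{-bi^2d^2/4}+\sqrt{\frac{2\pi}b}\,e^{-bi^2d^2/2}\right).
\]
The second term is below $0.003$ for $b=8$, and below $2\times10^{-6}$ for $b=20$.
Parseval's identity then gives $\sum_{k\ge3}c_k(b)^2\le0.084^2$ in both cases.

For $q\ge1/2$ and $kl\ge3$, we have $T_{kl}\le0.501\,e^{-2(k-l)^2-4kl(1-q)}$.
We apply the Cauchy--Schwarz inequality to the terms with $\max(k,l)\ge3$, in three groups.
\begin{itemize}
\item Those with $\min(k,l)\ge3$ total at most $0.64\times0.084^2\,e^{-36(1-q)}$.
\item Those with $\min(k,l)=2$ total at most $0.136\times0.084\times0.24\,e^{-24(1-q)}$.
\item Those with $\min(k,l)\le1$ total at most $2\times10^{-5}$.
\end{itemize}
Therefore
\begin{equation}\label{eq:Mbar}
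M_\pm\le\sum_{k,l\le2}(\mp1)^{k+l}c_kc_l'\,T_{kl}+0.008\,e^{-24(1-q)}+2\times10^{-5}.
\end{equation}
The finite sum equals
\begin{align*}
&0.460134+0.267759\,T_{11}+0.057210\,T_{22}\mp(0.095018-0.247537\,T_{12})&&(b=20),\\
&0.530473+0.189603\,T_{11}+0.049644\,T_{22}\mp(0.088412-0.195042\,T_{12})&&(b=8).
\end{align*}
Substitution gives the entries of the table.

For $i\ge1$, the coefficient of $s^i$ in the finite sum is
\[
\frac1{(2i)!}\big(\mp c_1e^{-2}4^i+c_2e^{-8}16^i\big)\big(\mp c_1'e^{-2}4^i+c_2'e^{-8}16^i\big).
\]
For the upper sign, both factors are negative.
For the lower sign, both are positive when $i\le4$ and negative when $i\ge5$, because $e^6c_1(b)/|c_2(b)|$ lies between $4^4$ and $4^5$ for both values of $b$.
Thus the finite sum is convex in $s$.
So is $e^{24\sqrt s}$ for $s\ge1/4$.
The right side of (\ref{eq:Mbar}) is therefore convex in $s$ on this range.

\subsection{Derivation of the inequality (\ref{eq:near})}\label{app:near}
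We take
\[
a=1+\epsilon,\qquad b=\min\left(\frac\beta{2(1+\epsilon)^5},\ \frac{p_0}{\rho^2}\right),\qquad p=b\rho^2\le p_0 .
\]
Here $p_0>0$ is a small constant with $(1-p_0)^{-1}\le1+\epsilon$, and $c_*^2\le p_0$, so that $bd^2\ge1$.
We use $\rho^2/2\le1-q\le\rho^2$.
All $o(1)$ terms refer to $\lambda\to\infty$ and are uniform in $\rho\le c_*d$.
For each label, $L_y=\frac12+o(1)$, and the sum of $\varphi(t)$ over the endpoints $t$ of the intervals is $(1+o(1))/d$.

\emph{Subtracting a Gaussian term.}
Put $m=au+(1-q)z$, so that $qz-au=z-m$.
Define $R=1$ if $u=0$, and otherwise
\[
R=\E e^{-b(m-\rho\xi)^2/2}=(1+p)^{-1/2}e^{-bm^2/(2(1+p))}.
\]
Expanding $m^2$ and using (\ref{eq:stat}) and (\ref{eq:zeta}), we obtain
\[
\frac12\log X+\frac{ba^2}{2(1+\beta)X}+\alpha\langle\log R\rangle
\le(1-\zeta)\left[\frac12\log(1+p)-\frac{ab(1-q)}{1+p}\right]\le0,
\]
where the last step uses $a\ge1+p$.
Write $K_y=K_0+K_1$, where $K_0$ is the contribution of the interval $I$ that contains $z$.
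Then
\begin{equation}\label{eq:split}
F\le\alpha\langle K_0/R-1\rangle+\alpha\langle K_1/R\rangle .
\end{equation}

\emph{The interval that contains $z$.}
If $\rho=0$, then $K_0=R$, so let $\rho>0$.
Put $J=\frac12\int_0^\infty\E(\xi-g)_+^2\,dg$.

Suppose first that $u=0$, so that $K_0/R-1\le0$.
Keep only those $x$ at distance $\rho g$ from an endpoint $t$, with $g\le g_0$ and $|t|\le\lambda^{1/2}$, where $g_0$ is a constant and $c_*\le1/(3g_0)$.
For these $x$, we have $\varphi(x)=(1+o(1))\varphi(t)$ and $(1-q)|x|/\rho=o(1)$.
The contribution of $u=0$ to $\langle K_0/R-1\rangle$ is therefore at most
\[
-(2+o(1))\frac\rho d\int_0^{g_0}\E\left[1-e^{-p(\xi-g-o(1))_+^2/2}\right]dg\le-\frac{2\rho p}d\,J\left(1-\frac\epsilon8\right),
\]
provided that $g_0$ is large and $p_0$ is small.

Suppose next that $u\ne0$.
Then $z=t$ is an endpoint, and the weight of $|u|$ is at most $\varphi(t)e^{|t||u|}/L_y$.
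Put $g=a|u|/\rho$, $\theta=\rho|t|$ and $\tilde m=m\operatorname{sgn}(u)/\rho$, so that $|\tilde m-g|\le\theta$.
We have
\[
K_0\le\E e^{-p(\tilde m+\xi)_+^2/2},\qquad R=\E e^{-p(\tilde m+\xi)^2/2}.
\]
Hence $K_0-R\le\frac p2\E(\xi+\theta-g)_+^2$, while $1/R\le\sqrt{1+p}\,e^{p(g+\theta)^2/2}$.
For label $y$, the contribution of $u\ne0$ is thus at most $\frac{\rho p}{aL_y}\sum_t\varphi(t)Y(\rho|t|,p)$, where
\[
Y(\theta,p)=\frac{\sqrt{1+p}}2\int_0^\infty e^{\theta g+p(g+\theta)^2/2}\,\E(\xi+\theta-g)_+^2\,dg .
\]
For $p\le1/2$, the function $Y$ is continuous and is bounded by $Ce^{C\theta^2}$, and $Y(0,0)=J$.
Since $\rho\to0$, the contribution is at most $\frac{2\rho p}d\,J\,\frac{1+\epsilon/8}{1+\epsilon}$ when $p_0$ is small.
Adding the two contributions gives
\begin{equation}\label{eq:own}
\langle K_0/R-1\rangle\le-c\,\rho p/d .
\end{equation}

\emph{The other intervals.}
The $i$th interval on either side of $I$ is at distance at least $id$ from $z$.
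For real $v$, we have $(id-|v|)_+^2\ge i^2d^2/2-v^2$.
Taking $v=\rho\xi-m$ and using $bd^2\ge1$, we find
\[
\frac{K_1}R\le Ce^{-bd^2/4}\,\frac{\E e^{b(\rho\xi-m)^2/2}}R\le Ce^{-bd^2/4}\,e^{bm^2/(1-p)} .
\]
Since $m^2\le(1+\epsilon)^3u^2+(1+1/\epsilon)\rho^4z^2$, our choice of $b$ gives
\[
\frac{bm^2}{1-p}\le\frac{\beta u^2}{2(1+\epsilon)}+o(1)\,z^2 .
\]
The exponential of the right side has bounded average.
For $u=0$, this is a Gaussian integral.
For $u\ne0$, the average is at most
\[
C\sum_t\varphi(t)e^{o(1)t^2}\int_0^\infty e^{|t|s-\epsilon\beta s^2/(2(1+\epsilon))}ds\le\frac C{d\sqrt\beta}.
\]
Hence $\langle K_1/R\rangle\le Ce^{-bd^2/4}$.

Combining this with (\ref{eq:split}) and (\ref{eq:own}), we obtain
\[
F\le\alpha\left(-c\,\rho p/d+Ce^{-bd^2/4}\right).
\]
If $b=\beta/(2(1+\epsilon)^5)$, this implies (\ref{eq:near}).
Otherwise $p=p_0$, and the bracket equals $-cp_0\rho/d+Ce^{-p_0d^2/(4\rho^2)}$.
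This is negative for all $0<\rho\le c_*d$ once $c_*$ is small enough, so (\ref{eq:near}) holds in this case too.

\end{document}
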